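\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\Fuk}{\operatorname{Fuk}}
\newcommand{\DFuk}{\operatorname{DFuk}}
\newcommand{\DpFuk}{\operatorname{D}^{\pi}\!\operatorname{Fuk}}
\DeclareMathOperator{\hol}{Hol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mcg}{Mod}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
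\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Cobordism groups and split-closed Fukaya categories]{Lagrangian cobordism groups and split-closed Fukaya categories of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma$ be a closed symplectic surface of genus $g\geq2$, and let $\Lambda$ be the Novikov ring over the integers or over any field. We prove that the Lagrangian cobordism group of curves in $\Sigma$ with rank one local systems is isomorphic to the Grothendieck group of the \emph{split-closed} derived Fukaya category. Both groups are $H_1(S\Sigma;\Z)\oplus\Lambda^\times$, and embedded cobordisms give all the relations. This extends theorems of Abouzaid and Rathel-Fournier about the triangulated envelope of curves without local systems. The proof uses an integral form of the mirror theorem of Seidel and Efimov, and the $K$-theory of a cusp singularity over $\Lambda$.
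\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Biran and Cornea \cite{BC13,BC14} showed that a Lagrangian cobordism in $\C\times M$ with a well-behaved Floer theory presents one of its ends as an iterated cone of the others. This gives a morphism $\Theta$ from a Lagrangian cobordism group of $M$ to the Grothendieck group of its derived Fukaya category, and they asked when $\Theta$ is an isomorphism. Haug \cite{Haug} settled the case of the torus. For a closed surface $\Sigma$ of genus $g\ge2$, Rathel-Fournier \cite{RF}, following Abouzaid \cite{Ab} and Perrier \cite{Pe}, proved that
\begin{equation}\label{eq:RF}
\Omega_{\mathrm{unob}}(\Sigma)\;\cong\;K_0\DFuk(\Sigma)\;\cong\;H_1(S\Sigma;\Z)\oplus\R .
\end{equation}
Here $S\Sigma$ is the unit tangent bundle, the cobordisms are immersed and unobstructed, and the coefficient ring is the Novikov ring over $\Z$.

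The category in \eqref{eq:RF} is the triangulated envelope of the simple closed curves, so $\Theta$ is surjective by definition. The category that occurs in mirror symmetry is its split closure $\DpFuk(\Sigma)$. The Grothendieck group of the split closure comes with no geometric generators, and the question of Biran and Cornea then has two parts.

\begin{question}
Is every class in $K_0\DpFuk(\Sigma)$ a sum of classes of curves, and does every relation between curves come from cobordisms?
\end{question}

We show that both answers are positive once the curves carry rank one local systems. This holds over the integral coefficient ring of \cite{RF} and in every characteristic.

\subsection{Main results}

Throughout, $k$ is a Euclidean domain, for instance $\Z$ or any field. We write $\Lambda=\Lambda_k$ for the Novikov ring over $k$, and $U$ for its group of units of valuation zero, so that $\Lambda^\times=q^{\R}\times U$. A \emph{brane} is an oriented non-contractible simple closed curve with a local system of monodromy in $U$.

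\subsubsection{The cobordism group}
Let $\Omega^\sharp(\Sigma)$ be the group generated by the branes, with relations given by oriented, embedded, $\pi_1$-injective Lagrangian cobordisms carrying local systems.

\begin{maintheorem}\label{thm:A}
There is an isomorphism $\Phi:\Omega^\sharp(\Sigma)\to H_1(S\Sigma;\Z)\oplus\Lambda^\times$. The group does not change if one allows any larger class of oriented immersed cobordisms, such as the unobstructed cobordisms of \cite{RF}.
\end{maintheorem}

\subsubsection{Comparison with the split closure}
Let $\Fuk^\sharp(\Sigma)$ be the Fukaya category of branes over $\Lambda$. Our main result is the following.

\begin{maintheorem}\label{thm:B}
For every $g\ge2$ and every Euclidean domain $k$, the map
\[
\Theta:\Omega^\sharp(\Sigma)\longrightarrow K_0\DpFuk^\sharp(\Sigma)
\]
is an isomorphism. In particular $K_0\DpFuk^\sharp(\Sigma)\cong H_1(S\Sigma;\Z)\oplus\Lambda^\times$.
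\end{maintheorem}

\begin{maincor}\label{cor:C}
The category $\DFuk^\sharp(\Sigma)$ is split-closed. That is, every direct summand of a twisted complex of branes is isomorphic to a twisted complex of branes.
\end{maincor}

\subsubsection{Curves without local systems}
Let $\Fuk(\Sigma)\subset\Fuk^\sharp(\Sigma)$ be the subcategory of curves with trivial monodromy. For $k=\Z$ it is the category of \cite{Ab,RF}.

\begin{maincor}\label{cor:D}
The isomorphisms \eqref{eq:RF} hold for every $k$, and remain true when only embedded $\pi_1$-injective cobordisms are allowed. Moreover $\DpFuk(\Sigma)=\DpFuk^\sharp(\Sigma)$, and there is an exact sequence
\[
0\longrightarrow K_0\DFuk(\Sigma)\longrightarrow K_0\DpFuk(\Sigma)\longrightarrow U\longrightarrow 1 .
\]
\end{maincor}

Thus Theorem \ref{thm:B} computes the Grothendieck group of the split closure of the very category used in \cite{RF}, and it would be false without local systems.

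\subsubsection{Further remarks on the main results}

\begin{remark}
Whether embedded cobordisms suffice in \eqref{eq:RF} is asked in the introduction of \cite{RF}. We do not use \eqref{eq:RF}, so the proof of Corollary \ref{cor:D} also gives an independent proof of Abouzaid's computation.
\end{remark}

\begin{remark}
The Euclidean hypothesis is used to know that $\Lambda$ is a principal ideal domain with $SK_1(\Lambda)=0$. We make no claim for other coefficient rings. We also do not classify the objects of the split closure.
\end{remark}

\subsection{Outline of the proofs of the main results}

For Theorem \ref{thm:A}, surgeries at a single intersection point already give all relations between non-separating curves. A separating curve is then expressed through non-separating ones by gluing two surgery traces along a figure-eight curve.

Theorem \ref{thm:B} has three steps. We first identify $\DpFuk^\sharp(\Sigma)$ with the graded singularity category of a cusp singularity over $\Lambda$. The known proofs over $\C$ use Kontsevich formality. We deduce from them an integral solution of the weak Maurer--Cartan equation, and this is enough to construct the equivalence over any $\Lambda$. Next we resolve the singularity. The exceptional locus is a cycle of projective lines, and its Picard group controls the Grothendieck group. Finally we compare the two sides. A count of two triangles matches the two copies of $\Lambda^\times$. What remains is a map between finite groups of the same order, which does not depend on $k$. For $k=\C$, an automorphism of the Novikov field shows that it is injective.

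\subsection{Relation to previous work}

Local systems were introduced into this problem by Haug \cite{Haug}. The invariants of curves, and the idea of using the mapping class group, come from \cite{Ab,Pe,RF}. Azam and Blanchet \cite{AB} computed the Grothendieck group of a topological variant of the Fukaya category.

Our Floer-theoretic input on the split closure is the work of Seidel \cite{Se11} and Efimov \cite{Ef}. The functor to matrix factorizations is the localized mirror functor of Cho, Hong and Lau \cite{CHL}, who solve the weak Maurer--Cartan equation by a reflection argument. The arguments about generators of matrix factorization categories follow Dyckerhoff \cite{Dy}.

The closest results on objects of the split closure are in characteristic zero. Auroux and Smith \cite{AS} proved that spherical objects with non-zero Chern character are branes. Pascaleff and Sibilla \cite{PS} give a geometrization theorem for all objects, which suggests another route to surjectivity in that case. We use neither result, and neither applies over $\Z$ or in positive characteristic.

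\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes conventions, and Section \ref{sec:cob} proves Theorem \ref{thm:A}. Section \ref{sec:mirror} constructs the mirror equivalence, and Section \ref{sec:cusp} studies the Grothendieck group of the mirror. Section \ref{sec:comparison} proves Theorem \ref{thm:B} and the corollaries.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and terminology}

The ring $\Lambda$ consists of the series $\sum a_iq^{t_i}$ with $a_i\in k$, $t_i\in\R$ and $t_i\to\infty$. Its valuation $v$ is the smallest exponent. It is Euclidean for the size of the leading coefficient, since long division either reaches a remainder of smaller size or converges $q$-adically. So $\Lambda$ is a principal ideal domain and $SK_1(\Lambda)=0$.

A brane is written $\ba=(\alpha,\xi)$, where $\xi\in U$ is the monodromy. All curves carry the bounding spin structure. A bar denotes reversal of orientation.

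\subsection{Lagrangian cobordisms}

Cobordisms are defined as in \cite[\S2.2]{RF}. A cobordism $V\subset\C\times\Sigma$ is \emph{incompressible} if $\pi_1(V)\to\pi_1(\Sigma)$ is injective on each component. Embedded incompressible cobordisms are unobstructed \cite[\S4.1]{RF}. The group $\Omega=\Omega^\sharp(\Sigma)$ has one relation $\sum[\ba_i]=0$ for each oriented, embedded, incompressible cobordism $(\ba_0,\dots,\ba_r)\rightsquigarrow\emptyset$ with a $U$-local system extending those of the ends. Ends can be bent from one side to the other. The spin structures of the ends always extend \cite[\S2.2]{RF}. If $V$ is connected, the local systems extend exactly when the product of their monodromies is $1$.

Fix a primitive of the pullback of $\omega$ to $S\Sigma$. Its integral over the tangent lift $\tilde\alpha$ of a curve is the \emph{holonomy} $\hol(\alpha)$. Let $\mathsf f\in H_1(S\Sigma;\Z)$ be the class of the fibre. It has order $2g-2$ and generates the kernel of the projection to $H_1(\Sigma;\Z)$. We use three facts from \cite[\S\S6--7]{RF}.
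\begin{enumerate}
\item[(I1)] The class $[\tilde\alpha]$ and $\hol(\alpha)$ are invariants of oriented immersed Lagrangian cobordism.
\item[(I2)] An isotopy changes $\hol$ by the area it sweeps. Isotopic simple curves with equal holonomy are Hamiltonian isotopic.
\item[(I3)] If curves $\alpha_i$ form the oriented boundary of a subsurface $P$, then $\sum[\tilde\alpha_i]=\chi(P)\mathsf f$ and $\sum\hol(\alpha_i)=\area(P)-\frac{\chi(P)}{\chi(\Sigma)}\area(\Sigma)$.
\end{enumerate}
The \emph{weight} of a brane is $w(\alpha,\xi)=q^{\hol(\alpha)}\xi\in\Lambda^\times$. By (I1), the map
\[
\Phi(\alpha,\xi)=\big([\tilde\alpha],\,w(\alpha,\xi)\big)\in H_1(S\Sigma;\Z)\oplus\Lambda^\times
\]
respects the relations coming from all oriented immersed cobordisms with local systems.

\subsection{Fukaya categories}

The $\Z/2$-graded category $\Fuk^\sharp(\Sigma)$ is defined as in \cite[\S2.3]{RF}, with the term $\pm q^{\omega(u)}$ of a polygon $u$ multiplied by the parallel transport along its boundary. The auxiliary data depend only on the underlying curves. We put $\cC=\DpFuk^\sharp(\Sigma)$.

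We use the following standard facts \cite{Se08}. Positive intersection points have degree one, so the Euler form is minus the intersection form. We have $HF^*(\ba,\ba)=H^*(S^1;\Lambda)$, so branes are indecomposable. The product for three curves in general position counts immersed convex triangles. Poincar\'e duality identifies the modules $\hom(-,\ba)$ and $\hom(\ba,-)^\vee$ up to shift. Being an identification of modules, it holds on all of $\cC$.

\begin{theorem}[\cite{BC14}, {\cite[\S3]{RF}}]\label{thm:cone}
Let $V$ be an oriented, embedded, incompressible cobordism with a $U$-local system, and let $\ba_0,\dots,\ba_r$ be its ends in cyclic order. Then, up to shifts, $\ba_0$ is obtained from $\ba_1$ by taking successive cones with $\ba_2,\dots,\ba_r$, and $\sum[\ba_i]=0$ in $K_0\DFuk^\sharp(\Sigma)$.
\end{theorem}

The local system on $V$ only adds parallel transport factors to the counts in the proof, as in \cite[\S4]{Haug}. Theorem \ref{thm:cone} defines $\Theta:\Omega\to K_0(\cC)$.

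All $A_\infty$-algebras and modules below are free over a principal ideal domain, and units span direct summands. Homological perturbation and the passage to strict units then work as in \cite[Chapters 1--2]{Se08}. The one change is that a module with finitely generated cohomology has a model which is free of finite rank, but perhaps not minimal.

\section{Computation of the cobordism group}\label{sec:cob}

\subsection{Surgery cobordisms}\label{ssec:surgery}

Let $p$ be a positive intersection point of transverse simple curves $\alpha$ and $\beta$. Take a Darboux disc at $p$ in which $\alpha=\R$ and $\beta=i\R$. Let $c:\R\to\C\setminus\{0\}$ be a curve in the closed second quadrant that rounds the corner between the negative real axis and the positive imaginary axis. The surgery $\alpha\#_p\beta$ replaces the axes by $c\cup-c$. Following \cite[\S6.1]{BC13} and \cite[\S5.1]{RF}, take
\[
\big((-\infty,0]\times\alpha\big)\cup\big(i[0,\infty)\times\beta\big)
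\]
and replace a neighbourhood of $(0,p)$ by the handle $\{(c(t)\cos\phi,\,c(t)\sin\phi):|\phi|\le\pi/2\}$.

The result is an immersed Lagrangian pair of pants $N(\alpha,\beta;p)$. It lies over the closed second quadrant, and it meets $\{0\}\times\Sigma$ exactly in its boundary $\{0\}\times(\alpha\#_p\beta)$. Its only double points are the points $(0,x)$ with $x\in\alpha\cap\beta$ and $x\ne p$. It retracts onto the union of $\alpha$, $\beta$ and an arc that projects to $p$. If all intersection points are positive and we attach a handle at each, then making the boundary cylindrical gives an oriented embedded cobordism \cite[\S6.1]{BC13}. We call it the \emph{trace}.

The next lemma is a variant of the criterion in \cite[\S5.3]{RF}.

\begin{lemma}\label{lem:incomp}
Let $V$ be a connected cobordism whose fundamental group is free of rank $r\le3$. Let $\hat\Sigma\to\Sigma$ be the cover associated with the image of $\pi_1(V)$. If $H_1(\hat\Sigma)$ has rank at least $r$, then $V$ is incompressible. This applies in particular if $H_1(V)\to H_1(\Sigma)$ is injective.
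\end{lemma}

\begin{proof}
A subgroup of finite index in $\pi_1(\Sigma)$ needs at least $2g>3$ generators. So $\hat\Sigma$ is open and $\pi_1(\hat\Sigma)$ is free, necessarily of rank $r$. A surjection between free groups of the same finite rank is injective.
\end{proof}

\subsection{Non-separating curves}

\begin{proposition}\label{prop:nonsep}
The map $\Phi$ restricts to an isomorphism from the subgroup $\Omega'\subset\Omega$ generated by non-separating branes onto $H_1(S\Sigma;\Z)\oplus\Lambda^\times$.
\end{proposition}

\begin{proof}
Suspensions of Hamiltonian isotopies are embedded and incompressible. By (I2), the class of a non-separating brane therefore depends only on its isotopy class $a$ and its weight $w$. We denote it by $[a,w]$. A bent cylinder gives $[\bar a,w^{-1}]=-[a,w]$.

Suppose that $a$ and $b$ have representatives meeting once. These are independent in homology, so a symplectic isotopy of $\Sigma$ with suitable flux gives them any prescribed holonomies. The trace of their surgery is incompressible by Lemma \ref{lem:incomp}. Using (I1) to find the weight of the third end, we get
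\begin{equation}\label{eq:surgery}
[a,w]+[b,w']=[a\#b,\,ww']\qquad\text{for all }w,w'\in\Lambda^\times .
\end{equation}
Hence $[a,zw]-[a,w]=[b,zw']-[b,w']$ for all $z,w,w'$. Any two non-separating curves are joined by a sequence of curves in which consecutive terms meet once \cite[\S4.1]{FM}. So
\[
\delta(z)=[a,zw]-[a,w]
\]
is independent of $a$ and $w$. It follows that $\delta:\Lambda^\times\to\Omega'$ is a homomorphism with $\Phi\delta(z)=(0,z)$.

Let $\mathcal G$ be the group generated by the oriented non-separating isotopy classes, with relations $[\bar a]=-[a]$ and $[a\#b]=[a]+[b]$ for curves meeting once. Sending $[a]$ to $[a,1]$ and using $\delta$ gives a surjection $\mathcal G\oplus\Lambda^\times\to\Omega'$. It remains to show that $\mathcal G\to H_1(S\Sigma;\Z)$ is an isomorphism.

The mapping class group $\Mcg(\Sigma)$ acts on $\mathcal G$. If $a$ and $b$ meet at most once, then the Dehn twist $T_a$, taken in the appropriate direction, satisfies
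\begin{equation}\label{eq:twist}
T_a[b]=[b]+(a\cdot b)[a].
\end{equation}
Let $c_0,\dots,c_{2g}$ be the Humphries curves, whose twists generate $\Mcg(\Sigma)$ \cite[\S4.4]{FM}. Any two meet at most once, $c_1,\dots,c_{2g}$ form a chain, and $c_0,c_1,c_3$ bound a pair of pants. By \eqref{eq:twist} their span is invariant under $\Mcg(\Sigma)$. It is therefore all of $\mathcal G$. So $T_{c_i}e=e+(c_i\cdot e)[c_i]$ for all $e\in\mathcal G$, and $\Mcg(\Sigma)$ acts trivially on the kernel of $\mathcal G\to H_1(\Sigma;\Z)$.

A pair of pants with three non-separating boundary curves has connected complement. So $\Mcg(\Sigma)$ acts transitively on such pairs of pants, and their oriented boundaries all have the same class $\Pi\in\mathcal G$. A decomposition of $\Sigma$ into $2g-2$ of them gives $(2g-2)\Pi=0$. Thus $\mathcal G$ is generated by $[c_1],\dots,[c_{2g}]$ and $\Pi$. The chain is a basis of $H_1(\Sigma;\Z)$, and $\Pi$ maps to $-\mathsf f$ by (I3). This proves the claim.
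\end{proof}

\subsection{Separating curves}

\begin{proposition}\label{prop:sep}
Let $\sigma$ be a non-contractible separating simple curve. There is an embedded incompressible cobordism, diffeomorphic to a four-holed sphere, whose ends are $\sigma$ and three non-separating curves.
\end{proposition}

\begin{proof}
\emph{Step 1: two surgeries with the same result.}
Form a curve $\beta$ from two non-separating arcs, one on each side of $\sigma$. It is non-separating, and $(\sigma,\beta)$ has a positive intersection point $p$ and a negative one $x$. The curve $\tau=\sigma\#_p\beta$ is a figure eight with double point $x$. Its complement is connected, because the surgery joins the two components of $\Sigma\setminus(\sigma\cup\beta)$.

There are also simple curves $\alpha_1,\alpha_2$ that meet in two positive points and have connected complement. For instance, take the slopes $(1,0)$ and $(1,2)$ on a torus, join the two complementary discs by a handle, and add $g-2$ more handles. Surgery at one of the two points, say $p'$, gives a figure eight $\tau'$ with connected complement.

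Regular neighbourhoods of $\tau$ and $\tau'$ are pairs of pants with connected complement. So an orientation-preserving diffeomorphism $f$ takes $\tau'$ to $\tau$. Write $f^*\omega-\omega=d\eta$. The two lobes of $\tau'$ are independent in homology, so after adding a closed form we may assume that $\eta$ has zero period on each lobe. After adding an exact form, $\eta$ pulls back to zero on $\tau'$. Moser's isotopy then preserves $\tau'$ and makes $f$ symplectic. Replacing each $\alpha_i$ by its image, we may assume that $\tau'=\tau$.

At $x$ the pairs $(\beta,\sigma)$ and $(\alpha_1,\alpha_2)$ are both positive. So one branch $\tau_1$ of $\tau$ at $x$ lies on $\beta$ and $\alpha_1$, and the other branch $\tau_2$ lies on $\sigma$ and $\alpha_2$.

\emph{Step 2: gluing.}
Rotate $N(\alpha_1,\alpha_2;p')$ by $\pi$ in the factor $\C$, and glue it to $N(\sigma,\beta;p)$ along $\{0\}\times\tau$. The halves lie over opposite quadrants, so the union is injective except at $(0,x)$. Write points of $\C$ as $(r+is)e^{-i\pi/4}$. Over a neighbourhood of $x$, the union consists of the two sheets
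\[
\{s=|r|\}\times\tau_1\qquad\text{and}\qquad\{s=-|r|\}\times\tau_2 .
\]
Take an immersed Weinstein neighbourhood of $\{s=0\}\times\tau$ of product form. Along the seam, the tangent plane of either half is the product of a line in the second and fourth quadrants with the tangent line of $\tau$. So near the seam the union is the graph of $dG$ for a function $G(r,\theta)$ on $\R\times S^1$. This function is smooth on each side of $r=0$, and $G$ and $dG$ vanish on $r=0$. We choose signs so that $s=\partial_rG$. Then $G=\frac12r|r|$ over $\tau_1$ and $G=-\frac12r|r|$ over $\tau_2$.

Replace $G$ by $(1-\chi)G+\chi\,(G*\rho_\nu)$. Here $\chi(r)$ is a cutoff equal to $1$ near $0$, and $\rho_\nu(r)$ is a non-negative mollifier of width $\nu$. The new function is smooth and converges to $G$ in $C^1$ as $\nu\to0$. For small $\nu$ it satisfies $\partial_rG>0$ over $\tau_1$: where $\chi=1$ this derivative is $|r|*\rho_\nu$, and elsewhere it is close to $|r|$, which is bounded below. Likewise $\partial_rG<0$ over $\tau_2$. The two sheets are now disjoint. The Weinstein neighbourhood overlaps itself only near $x$, so no other double point appears. Bending the four ends gives an embedded cobordism $V$, which is a four-holed sphere.

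\emph{Step 3: incompressibility.}
Let $\hat\Sigma$ be as in Lemma \ref{lem:incomp}, and lift $V$ to it. Suppose that the lift of $\tau$ has a double point. Then both lobes lift to loops. The image of $H_1(\hat\Sigma)$ in $H_1(\Sigma)$ contains the lobes, which span an isotropic subgroup of rank two. It also contains $\alpha_1$ and $\alpha_2$, with $\alpha_1\cdot\alpha_2=2$. So it has rank at least three.

Otherwise, the lifts of $\sigma$ and $\beta$ meet exactly once, over $p$. The lift of $\sigma$ then has infinite order in $H_1(\hat\Sigma)$, and it maps to zero in $H_1(\Sigma)$. Together with the lifts of $\alpha_1$ and $\alpha_2$, it spans a subgroup of rank three. In both cases Lemma \ref{lem:incomp} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Any local system on $\sigma$ extends to the cobordism of Proposition \ref{prop:sep}. So $\Omega'=\Omega$, and Proposition \ref{prop:nonsep} applies. A larger class of cobordisms gives a quotient of $\Omega$ on which $\Phi$ is still defined, so this quotient is $\Omega$.
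\end{proof}

\section{Mirror symmetry over the Novikov ring}\label{sec:mirror}

\subsection{The curves of Seidel and Efimov}

Put $n=2g+1$ and
\[
W_0=-xyz+x^n+y^n+z^n,\qquad H=\Z^3/\langle ne_1,\,ne_2,\,ne_3,\,e_1+e_2+e_3\rangle .
\]
Give $x,y,z$ the $H$-degrees $e_1,e_2,e_3$. Let $A$ be the exterior algebra over $\Z$ on odd generators $\theta_1,\theta_2,\theta_3$ of the opposite $H$-degrees. The word \emph{graded}, on its own, refers to the coarser grading by $\Z/n$ in which $x,y,z$ have degrees $1,1,-2$. We write $A_j$ for the part of degree $j\in\Z/n$.

A curve is \emph{balanced} if its holonomy is zero. Balanced curves form a Fukaya category in which polygons are counted with weight $\pm1$ and all sums are finite \cite[\S6]{Se11}.

\begin{theorem}[Seidel \cite{Se11} for $g=2$, Efimov \cite{Ef} for $g\ge3$]\label{thm:SE}
For a suitable choice of the primitive defining $\hol$, there are balanced simple curves $L_i$, $i\in\Z/n$, and a minimal $H$-graded $A_\infty$-structure on $A$ extending the exterior product, with the following properties.
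\begin{enumerate}
\item[(a)] The full subcategory of the balanced Fukaya category on the $L_i$ is quasi-isomorphic to the category with $\hom(L_i,L_j)=A_{i-j}$ and the operations of $A$. For $i\ne j$ the curves meet transversely, and their intersection points give a basis of $A_{i-j}$.
\item[(b)] The algebra $A\otimes\C$ is quasi-isomorphic, preserving $H$-degrees, to the endomorphism dg algebra of the Koszul factorization of $W_0$. The quasi-isomorphism respects the identifications of both cohomology algebras with the exterior algebra.
\end{enumerate}
\end{theorem}

These papers work over $\C$. Part (a) is proved by counting polygons with signs, so it holds over $\Z$, as stated. Part (b) depends on formality, and we use it only over $\C$. We take $A$ to be strictly unital, and regard the $L_i$ as branes of weight $1$.

\begin{lemma}\label{lem:lattice}
The curves $L_1,\dots,L_{n-1}$ span a subgroup of index $n$ in $H_1(\Sigma;\Z)$. The curves $L_0$ and $L_1$ meet in two points, both positive, and $L_0\cdot L_2=\pm1$.
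\end{lemma}

\begin{proof}
We have $A_{-1}=\langle\theta_1,\theta_2\rangle$ and $A_{-2}=\langle\theta_1\theta_2\rangle$, which gives the second statement. Up to sign, the matrix $(L_i\cdot L_j)$ is circulant with eigenvalues $(1-\zeta)^2(1-\zeta^{-2})$, where $\zeta^n=1$. The product of the eigenvalues with $\zeta\ne1$ is $n^3$. Rows and columns sum to zero, so each principal minor of size $n-1$ is $n^3/n=n^2$. The intersection form is unimodular of rank $n-1$, so the index is $n$.
\end{proof}

\begin{lemma}\label{lem:rescale}
There is $\kappa\in q^\R$ such that the full subcategory of $\Fuk^\sharp(\Sigma)$ on the $L_i$ is obtained from the balanced one by tensoring with $\Lambda$ and multiplying $\mu^d$ by $\kappa^{d-2}$.
\end{lemma}

\begin{proof}
Lift each Floer chord to a path in $S\Sigma$ joining the two tangent directions. Together with the tangent lifts of the curves, this lifts the boundary of any polygon $u$ to a loop in $S\Sigma$. By Stokes' theorem, $\omega(u)$ is the integral of the primitive over this loop plus a fixed multiple of its Maslov index. The primitive is exact on each $\tilde L_i$, so the integral is a sum of terms attached to the corners. Up to such terms, the Maslov index is the Fredholm index, which is $2-d$ for a rigid polygon with $d$ inputs. Hence
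\[
\omega(u)=a_0\,(d-2)+a(y_1)+\dots+a(y_d)-a(y_0)
\]
for a constant $a_0$ and a function $a$ on chords. Replace each generator $y$ by $q^{-a(y)}y$, and put $\kappa=q^{a_0}$.
\end{proof}

\subsection{An integral potential}

Write $\mm=(x,y,z)$.

\begin{proposition}\label{prop:MC}
There are series $t,W\in\mm\,\Z[[x,y,z]]$ of $H$-degree zero such that the element $b=x\theta_1+y\theta_2+z\theta_3+t\,\theta_1\theta_2\theta_3$ satisfies $\sum_d\mu^d(b,\dots,b)=\pm W\cdot1$, and
\begin{equation}\label{eq:W}
W=-u_0\,xyz+u_1x^n+u_2y^n+u_3z^n
\end{equation}
with $u_i\in1+\mm$ of $H$-degree zero.
\end{proposition}

\begin{proof}
We first solve the equation over $\C$. For a formal point $p=(p_1,p_2,p_3)$, let $d_p$ be the differential of an $H$-graded Koszul factorization of $W_0-W_0(p)$ centred at $p$. Then $b_0=d_p-d_0$ satisfies $[d_0,b_0]+b_0^2=-W_0(p)$. Its linear part in $p$ represents $\pm\sum p_i\theta_i$. Push $b_0$ forward along a strictly unital quasi-isomorphism as in Theorem \ref{thm:SE}(b). Then take the coefficients of $\theta_1,\theta_2,\theta_3$ as new coordinates $x,y,z$.

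This gives a solution with complex coefficients. The change of coordinates is tangent to $\pm\mathrm{id}$. It preserves $H$-degrees, and hence preserves each coordinate axis. Monomials of $H$-degree zero are products of $xyz,x^n,y^n,z^n$. So $W$ has the form \eqref{eq:W}.

It remains to prove that $t$ has integer coefficients, since then so does $W$. Odd elements of $A$ square to zero. So the cubic part of the equation says that $\mu^3$ takes the value $\pm xyz$ on three copies of $x\theta_1+y\theta_2+z\theta_3$. Evaluation on such elements induces the Hochschild--Kostant--Rosenberg isomorphism for $A\otimes\C$ \cite[\S3]{Ef}. Hence the Hochschild cocycle $\mu^3$ is cohomologous over $\C$, up to sign, to the cup product of the derivations $\partial/\partial\theta_1$, $\partial/\partial\theta_2$, $\partial/\partial\theta_3$. A coboundary vanishes on three copies of an odd element, since odd elements anticommute. Treating $t$ as an independent variable, we find
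\[
\mu^3(b,b,b)=\pm(x+t\theta_2\theta_3)(y-t\theta_1\theta_3)(z+t\theta_1\theta_2).
\]
So the coefficient of $\theta_2\theta_3$ in $\sum\mu^d(b,\dots,b)$ is a series $\rho\in\Z[[x,y,z,t]]$ with lowest term $\pm tyz$.

Write the complex solution as a sum $t=\sum_{d\ge1}t_d$ of homogeneous terms, and suppose that $t_1,\dots,t_{d-1}$ are integral. Then
\[
0=\rho(x,y,z,t)\equiv\rho(x,y,z,t_1+\dots+t_{d-1})\pm yz\,t_d\pmod{\mm^{d+3}} .
\]
So $t_d$ is integral, and the result follows by induction.
\end{proof}

\subsection{The equivalence}

For a Euclidean domain $B$, put $Q=B[[x,y,z]]$ and $R=Q/(W)$. Let
\[
\cM_B=D^b(\gr R)/\mathrm{Perf}
\]
be the singularity category of finitely generated graded $R$-modules. Taking cokernels identifies it with the homotopy category of graded matrix factorizations of finite rank, of $W$ or of any unit multiple of $W$ \cite{Or,Dy}. Let $S_i$ be the module $B=R/\mm$ placed in degree $i\in\Z/n$.

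\begin{lemma}\label{lem:generate}
The elements $x^{n+1},y^{n+1},z^{n+1}$ act by zero on $\cM_B$, and the $S_i$ split-generate $\cM_B$.
\end{lemma}

\begin{proof}
The ideal $J=(W,\partial_xW,\partial_yW,\partial_zW)$ acts null-homotopically on every factorization. A monomial of $W$ that involves $x$ is divisible by $xyz$ or by $x^n$. So in $Q/J$ we have $yz\in(x^{n-1})$, and likewise for the other two pairs of variables. Then
\[
xy^2\in(yz^{n-1})\subset(x^{n-1}z^{n-2})\subset(x^{n-2}y^{n-1}z^{n-3})\subset xy^2\,\mm ,
\]
so $xy^2=0$ in $Q/J$. The same holds after permuting the variables. Multiplying \eqref{eq:W} by $x$ now gives $x^{n+1}\in J$, and similarly for $y$ and $z$.

It follows that every object is a summand of its tensor product with the Koszul complex of $(x^{n+1},y^{n+1},z^{n+1})$. The cohomology of this tensor product has a finite filtration by finitely generated graded $B$-modules. Each of these has a finite resolution by sums of the $S_i$.
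\end{proof}

\begin{lemma}\label{lem:ev}
Let $K$ be a factorization with underlying module $A\otimes Q$. Suppose that, modulo $\mm^2$, its differential is a unit multiple of the Koszul differential of $x\theta_1+y\theta_2+z\theta_3$. Then for every factorization $K'$, the map
\[
\hom(K,K')\to K'/\mm K',\qquad\phi\mapsto\phi(1),
\]
is a quasi-isomorphism in each degree.
\end{lemma}

\begin{proof}
Write $\hom(K,K')=A^\vee\otimes Q\otimes K'/\mm K'$, with differential $d+\epsilon$. Here $d$ is the sum of the dual Koszul differential and the differential of $K'/\mm K'$. The Koszul complex resolves $B$. So $d$ has a contraction $h$ onto $K'/\mm K'$ that lowers the $\mm$-adic order by one and raises the exterior degree by one. Each term of $\epsilon$ either raises the order by one and preserves the exterior degree, or raises the order by at least two. Thus $h\epsilon$ is topologically nilpotent, and the perturbation lemma applies. The evaluation map kills the image of $\epsilon$. So the perturbation changes neither this map nor the differential of its target.
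\end{proof}

Now take $B=\Lambda$. By Lemma \ref{lem:rescale}, restricting Yoneda modules to the $L_i$ sends each object of $\cC$ to a graded $A_\infty$-module over the rescaled algebra $A\otimes\Lambda$. This module has finitely generated cohomology. Choose a strictly unital model $M$ that is free of finite rank. As in \cite{CHL}, equip $M\otimes Q$ with the operator
\[
m\longmapsto\sum_{d\ge0}\mu^{d+1}_M\big(m,\,b/\kappa,\dots,b/\kappa\big).
\]
By Proposition \ref{prop:MC} and the module relations, its square is $\pm\kappa^{-2}W$. Inserting $b/\kappa$ in the same way into morphisms of modules gives a dg functor. We obtain an exact functor $F:\cC\to\cM_\Lambda$, which commutes with change of the ring $k$.

\begin{theorem}\label{thm:mirror}
The functor $F$ is an equivalence. Up to a common shift, it takes the $L_i$ to the $S_j$ in some order. In particular, the $L_i$ split-generate $\cC$.
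\end{theorem}

\begin{proof}
Lemma \ref{lem:ev} applies to the image of the free module $A\otimes\Lambda$. Up to a shift, it also applies to the Koszul factorization of $(x,y,z)$, which represents $S_0$. The two objects therefore corepresent the same functor, and are isomorphic. This identifies the $F(L_i)$.

For any $X\in\cC$, the composite of $\Hom^*(L_i,X)\to\Hom^*(FL_i,FX)$ with evaluation is the Yoneda isomorphism. So $F$ is bijective on $\Hom^*(N,X)$ for all $N$ in the thick subcategory $\mathcal L$ generated by the $L_i$. Since $\mathcal L$ is split-closed, Lemma \ref{lem:generate} shows that $F:\mathcal L\to\cM_\Lambda$ is an equivalence.

It remains to prove that $\mathcal L=\cC$. Let $\ba$ be a non-separating brane, and choose $N\in\mathcal L$ with $FN\cong F\ba$. The isomorphism lifts to a map $N\to\ba$, whose cone $C$ has $\Hom^*(L_i,C)=0$ for all $i$. By Poincar\'e duality $\Hom^*(C,N)=0$, so $\ba\cong N\oplus C$. By Lemma \ref{lem:lattice}, $\ba$ has non-zero intersection number with some $L_i$, so $N\ne0$. As $\ba$ is indecomposable, $\ba\cong N$. Separating branes then lie in $\mathcal L$ by Proposition \ref{prop:sep} and Theorem \ref{thm:cone}.
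\end{proof}

\section{The Grothendieck group of the mirror}\label{sec:cusp}

In this section $B$ is any Euclidean domain. Our goal is the following.

\begin{proposition}\label{prop:K0}
There is an exact sequence of abelian groups
\[
1\to B^\times\to\cP(B)\to\Gamma\to0,
\]
where $\Gamma$ has order $n(n-3)$ and does not depend on $B$. There is a homomorphism $c:K_0(\cM_B)\to\cP(B)$ whose kernel is generated by the $[S_i]$. Both are natural in $B$.
\end{proposition}

\subsection{A resolution}

Let $R_0\subset R$ be the part of degree zero, and let $Y^\circ$ be the complement of the zero section $\Spec B$ in $\Spec R_0$. Each of $x,y,z$ has a degree that generates $\Z/n$. So $\Spec R\setminus\Spec B$ is a $\mu_n$-torsor over $Y^\circ$. Consequently, coherent sheaves on $Y^\circ$ are the same as graded $R$-modules modulo those killed by a power of $\mm$.

We use the crepant toric resolution of $\Spec B[x,y,z]_0$, which is the one in \cite{Se11,Ef}. Its exceptional divisors $D_1,\dots,D_g$ have rays $\frac1n(j,j,n-2j)$. Let $D_0$ be the strict transform of $\{z=0\}$. For $0\le j<g$ there is a chart with coordinates
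\[
\alpha=x^{n-2j}/z^j,\qquad\beta=z^{j+1}/x^{n-2j-2},\qquad s=y/x ,
\]
in which $D_j=\{\beta=0\}$, $D_{j+1}=\{\alpha=0\}$ and
\begin{equation}\label{eq:chart}
W=-u_0\,s\alpha\beta+(u_1+u_2s^n)\,\alpha^{j+1}\beta^j+u_3\,\alpha^{n-2j-2}\beta^{n-2j}.
\end{equation}
Exchanging $x$ and $y$ gives $g$ more charts. The last chart has coordinates $x/z^g$, $y/z^g$, $z^n$.

Pull this resolution back to $\Spec Q_0$. The function $W$ vanishes to order one along each of $D_1,\dots,D_g$. Let $Y$ be the hypersurface obtained by removing these factors. It is projective over $\Spec R_0$, and isomorphic to $Y^\circ$ outside the divisor $E=Y\cap(D_1\cup\dots\cup D_g)$. All $u_i$ equal $1$ on $E$, and \eqref{eq:chart} gives the following.
\begin{itemize}
\item The curve $E_1=Y\cap D_1$ has equation $s\beta=1+s^n$ in the chart $j=0$, and $s=\alpha(1+s^n)$ in the chart $j=1$. The function $s$ identifies it with $\PP^1_B$.
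\item For $1<j<g$, the curve $Y\cap D_j$ is the union of the fibres $E_j^+=\{s=0\}$ and $E_j^-=\{s=\infty\}$ of the ruled surface $D_j$.
\item The curve $E_g=Y\cap D_g$ is the smooth conic $xy=(z^g)^2$ in $D_g\cong\PP^2_B$.
\item For $1\le j<g$, the scheme $Y\cap D_j\cap D_{j+1}$ consists of the two sections $s=0$ and $s=\infty$.
\end{itemize}
So $E$ is a cycle $E_1,E_2^+,\dots,E_{g-1}^+,E_g,E_{g-1}^-,\dots,E_2^-$ of $2g-2$ projective lines over $B$, crossing transversely. These components are regular Cartier divisors, and every closed point of $Y$ lies on $E$. Hence $Y$ is regular and connected. Its construction commutes with change of $B$.

The divisor $Z=Y\cap D_0$ meets $E$ only on $E_1$, in the scheme $\{1+s^n=0\}$ of degree $n$. We have
\begin{equation}\label{eq:div}
\operatorname{div}(z^n)=nZ+\sum_{j=1}^g(n-2j)\,(Y\cap D_j).
\end{equation}
Intersecting with each component gives $E_1^2=-(n+4)$, $E_g^2=-6$ and $(E_j^\pm)^2=-2$. Put $h=g-1$. Each of the two chains of $(-2)$-curves has determinant $\pm h$. Eliminating them shows that the intersection matrix has determinant
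\begin{equation}\label{eq:det}
h^2\Big[\Big(n+2+\frac2h\Big)\Big(4+\frac2h\Big)-\frac4{h^2}\Big]=n^2(n-3).
\end{equation}

\subsection{Vector bundles on the resolution}

\begin{lemma}\label{lem:K0Y}
A class in $K_0(Y)$ vanishes if it has rank zero and its determinant is trivial on $E$.
\end{lemma}

\begin{proof}
Let $e$ be such a class. For $m\ge1$, the line bundle $\OO_E(-mE)$ has non-negative degree on all components, and positive degree on $E_1$. The dualizing sheaf of a cycle is trivial, so $H^1$ of this bundle vanishes on every fibre, and hence over $B$. Therefore $\Pic(mE)\to\Pic(E)$ is injective, and $\det e$ is trivial on every thickening $mE$.

The cycle has an even number of nodes, which we colour alternately. Removing the nodes of one colour or the other gives an open cover $E=O_1\cup O_2$. Each $O_i$ is a disjoint union of copies of $\Spec B[a,b]/(ab)$. The intersection $O_{12}$ is a disjoint union of copies of $\Spec B[t^{\pm1}]$. Milnor patching gives $K_0(B[a,b]/(ab))=\Z$. Since $B$ is Euclidean, the fundamental theorem gives $SK_1(B[t^{\pm1}])=0$. For commutative rings, $K_0$ and $SK_1$ are invariant under nilpotent extensions. See \cite{Bass} for these three facts.

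Apply the Mayer--Vietoris sequence \cite{TT} to the corresponding cover of $mE$. The class $e|_{mE}$ vanishes on both open sets. So it is the boundary of a class in $K_1$ of their intersection, and this class is a unit. Thus $e|_{mE}=\pm([\mathcal N]-[\OO])$ for the line bundle $\mathcal N$ obtained by gluing with that unit. Its determinant is trivial, so $e|_{mE}=0$ for every $m$.

We now use pro-descent for blow-ups \cite[Theorem A]{KST}. It applies to any proper morphism of Noetherian schemes that is an isomorphism outside a closed subscheme. If $I\subset R_0$ is the ideal of the zero section, it gives an exact sequence of pro-groups
\[
K_0(R_0)\longrightarrow K_0(Y)\oplus\{K_0(R_0/I^m)\}_m\longrightarrow\{K_0(mE)\}_m .
\]
Hence $e$ comes from $K_0(R_0)$. The ring $R_0$ is $I$-adically complete, so $K_0(R_0)=K_0(B)=\Z$. As $e$ has rank zero, it vanishes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:K0}]
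Let $\cP(B)$ be the quotient of $\Pic(E)$ by the restrictions of $\OO(Z)$ and of the line bundles of the components of $E$. The multidegree gives an exact sequence
\[
1\to B^\times\to\Pic(E)\to\Z^{2g-2}\to0 .
\]
By \eqref{eq:det}, the combinations of $Z$ and the components that have multidegree zero form a group of rank one. It is generated by \eqref{eq:div}, in which $E_g$ has coefficient $1$. These combinations are therefore principal, and $B^\times$ injects into $\cP(B)$. For the same reason, $Z$ has order exactly $n$ in the cokernel of the intersection matrix. So $\Gamma=\cP(B)/B^\times$ has order $n^2(n-3)/n$.

Since $Y$ is regular, every class in $K_0(Y^\circ)$ extends to $Y$. Adding classes of components of $E$ changes the determinant of the extension by any divisor supported on $E$. So Lemma \ref{lem:K0Y} shows that rank and determinant identify $K_0(Y^\circ)$ with $\Z\oplus\Pic(Y^\circ)$. It also shows that $\Pic(Y)\to\Pic(E)$ is injective.

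Graded projective $R$-modules are sums of the twists $R(i)$. Classes of modules killed by a power of $\mm$ lie in the span of the $[S_i]$. The localization sequence therefore gives
\[
K_0(\cM_B)/\langle S_i\rangle=K_0(Y^\circ)/\langle R(i)\rangle=\Pic(Y^\circ)/\langle R(1)\rangle .
\]
As $n$ is odd, the line bundle $R(1)$ generates the same subgroup as $R(-2)=\OO(Z)|_{Y^\circ}$. So extending the determinant to $Y$ and restricting it to $E$ embeds this group in $\cP(B)$. This defines $c$.

By Lemma \ref{lem:generate}, the cokernel of a factorization is locally free on $Y^\circ$. Cokernels commute with base change, so $c$ is natural.
\end{proof}

\subsection{A family of arcs}

Let $B$ be a field and $\lambda\in B^\times$. By Hensel's lemma, the equation $W(x,\lambda x,z)=0$ has a unique solution $z=z_\lambda(x)\in x^{n-2}B[[x^n]]$. Consider the graded $R$-module
\[
X_\lambda=Q/(y-\lambda x,\;z-z_\lambda(x))\cong B[[x]] .
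\]

\begin{lemma}\label{lem:arcs}
\begin{enumerate}
\item[(a)] For all $i$, we have $c(X_\lambda(i))-c(X_1)=\lambda^{\pm1}\in B^\times\subset\cP(B)$, with a fixed sign.
\item[(b)] In $\cM_B$ we have $X_\lambda/x^2X_\lambda\cong X_\lambda\oplus X_\lambda(-2)[1]$.
\item[(c)] The Euler pairings of $X_\lambda$ with the $S_i$ do not depend on $\lambda$.
\item[(d)] In $K_0(\cM_B)$ we have $\sum_i[S_i]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $Y^\circ$, the module $X_\lambda(i)$ is the structure sheaf of a point. Its closure in $Y$ meets $E$ transversely at the point $s=\lambda$ of $E_1$. The nodes on $E_1$ are $s=0$ and $s=\infty$, which gives (a).

The element $\partial_zW$ acts by zero in $\cM_B$, and it acts on $X_\lambda$ as a unit times $x^2$. So the cone of $x^2:X_\lambda(-2)\to X_\lambda$ splits, which gives (b).

The module $X_\lambda$ is represented by the Koszul factorization of its two equations. The degrees of the generators of this factorization do not depend on $\lambda$, so (c) follows from Lemma \ref{lem:ev}.

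Finally, $x^n$ has degree zero, so $[X_1/x^nX_1]=0$. This module has each $S_i$ once as a composition factor, which gives (d).
\end{proof}

\section{Comparison of the two groups}\label{sec:comparison}

From now on we identify $\cC$ with $\cM_\Lambda$ by Theorem \ref{thm:mirror}. Recall that $\delta:\Lambda^\times\to\Omega$ is the homomorphism with $\Phi\delta(z)=(0,z)$.

\subsection{The continuous part}

\begin{proposition}\label{prop:psi}
The map $\psi=c\,\Theta\,\delta$ takes values in $\Lambda^\times\subset\cP(\Lambda)$. For $t\in\R$ and $\xi\in U$ we have $\psi(q^t\xi)=q^{\pm t}\xi^{\pm1}$, with fixed signs. In particular, $\psi$ is an automorphism of $\Lambda^\times$.
\end{proposition}

\begin{proof}
If $k'$ is the fraction field of $k$, then $\cP(\Lambda_k)\to\cP(\Lambda_{k'})$ is injective. So we may assume that $k$ is a field. Then $\Lambda$ is a field, and $\cC$ has the Krull--Schmidt property.

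\emph{Step 1: a double surgery.}
Let $p,p'$ be the two intersection points of $L_0$ and $L_1$. Surgery at both gives two disjoint simple curves $\gamma',\gamma''$. The curve $\gamma'$ follows an arc $l_0\subset L_0$ from $p$ to $p'$, and returns along an arc $l_1\subset L_1$.

The group $H_1(L_0\cup L_1)$ has basis $L_0,L_1,\gamma'$. The radical of its intersection form is generated by $\gamma'-\gamma''=2\gamma'-L_0-L_1$. This class has odd intersection number with $L_2$, because $L_0\cdot L_2=\pm1$ and $L_1\cdot L_2=\pm2$. Hence $L_0,L_1,\gamma'$ are independent in $H_1(\Sigma)$.

By Lemma \ref{lem:incomp}, the trace of the surgery is incompressible. Bend $\gamma'$ and $\gamma''$ into two adjacent ends. For any $\xi\in U$, the trace carries a local system with ends
\[
L_0,\qquad L_1,\qquad\bg'=(\gamma',\xi),\qquad\bg''=(\gamma'',\xi^{-1}).
\]
The sizes of the two handles can be varied independently. So the weight $w$ of $\bg'$ takes all values whose valuation lies in some open interval.

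Since $\gamma'$ and $\gamma''$ are disjoint, Theorem \ref{thm:cone} presents $\bg'\oplus\bg''$ as an extension of one of $L_0,L_1$ by the other. The shifts are determined by the homology classes. The extension does not split, because $\gamma'$ is homologous to neither curve. Also $HF^1(L_1,L_0)=0$. So there is an exact triangle
\begin{equation}\label{eq:triangle}
L_1\longrightarrow\bg'\oplus\bg''\longrightarrow L_0\xrightarrow{\ f\ }L_1[1],\qquad f=ap+a'p'\ne0 .
\end{equation}
The component $r:L_1\to\bg'$ is non-zero, since otherwise $\bg'$ would be a summand of $L_0$. Exactness gives $r\circ f=0$.

\emph{Step 2: two triangles.}
Near $p$, the curve $\gamma'$ lies to the right of both $L_0$ and $L_1$. Near $p'$ it lies to the left of both. After a small Hamiltonian isotopy, it crosses each of $l_0,l_1$ once and meets $L_0\cup L_1$ nowhere else. The region between $\gamma'$ and $l_0\cup l_1$ then consists of two thin triangles, $\Delta$ with a corner at $p$ and $\Delta'$ with a corner at $p'$. Both contribute to the product
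\[
HF^0(L_1,\bg')\otimes HF^1(L_0,L_1)\longrightarrow HF^1(L_0,\bg'),
\]
in which the first factor and the target have rank one.

No other triangle contributes. Indeed, the boundaries of two triangles with the same corners differ by a null-homologous combination of $L_0,L_1,\gamma'$. So the boundaries agree, and then so do the triangles.

We have $\partial(\Delta-\Delta')=\pm(\gamma'-l_0-l_1)$. By (I2), $\area(\Delta)-\area(\Delta')$ equals $\pm\hol(\gamma')$ plus a constant. The parallel transports along the two boundaries have ratio $\xi^{\pm1}$. So $r\circ f=0$ gives
\begin{equation}\label{eq:slope}
a'/a=\text{const}\cdot\iota(w),
\end{equation}
where $\iota$ is an automorphism of $\Lambda^\times$ of the form $q^t\xi\mapsto q^{\pm t}\xi^{\pm1}$.

\emph{Step 3: the mirror of the triangle.}
Up to a common twist and shift, $F$ takes $L_0,L_1$ to $S_0,S_1$. The two-dimensional space $\Hom(S_0,S_1[1])$ in $\cM_\Lambda$ is the group $\Ext^1(S_0,S_1)$ of graded modules, and it is dual to $\langle x,y\rangle$; see \cite{Dy}. For $\lambda\in\Lambda^\times$, the extension with class $(1:\lambda)$ is $X_\lambda/x^2X_\lambda$.

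Since $F$ is linear, \eqref{eq:slope} shows that the class of $F(f)$ is $(1:\lambda)$ with $\lambda=m(\iota(w))$, for a fixed M\"obius transformation $m$. Discard the at most two weights for which $\lambda\in\{0,\infty\}$. By \eqref{eq:triangle} and Lemma \ref{lem:arcs}(b), up to the same twist and shift,
\[
\bg'\oplus\bg''\cong X_\lambda\oplus X_\lambda(-2)[1].
\]
The two summands on the right are twists of each other up to shift, so both are non-zero. By Krull--Schmidt, $\bg'$ is one of them. Which one does not depend on $w$, by Lemma \ref{lem:arcs}(c), because $\gamma'$ and $\gamma''$ have different intersection numbers with $L_2$. So $c(\bg')=\pm c(X_\lambda)$ with a fixed sign.

Fix one of the weights, $w_0$. By Lemma \ref{lem:arcs}(a), the homomorphism $\psi\circ\iota^{-1}$ agrees with a M\"obius transformation $m'$ at all points $\iota(w/w_0)$. These include all but finitely many elements of the set $\{|v(z)|<\varepsilon\}$, for some $\varepsilon>0$. Since $U$ is infinite, $m'(z_1z_2)=m'(z_1)m'(z_2)$ holds identically. So $m'(z)=z^{\pm1}$. A cofinite subset of $\{|v(z)|<\varepsilon\}$ generates $\Lambda^\times$, and hence $\psi=\iota^{\pm1}$.
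\end{proof}

\subsection{Injectivity over the complex numbers}

\begin{lemma}\label{lem:galois}
If $k=\C$, then $\Theta$ is injective.
\end{lemma}

\begin{proof}
Normalize the notation by writing $a=\area(\Sigma)$. Let $\sigma$ be the continuous $\C$-linear automorphism of $\Lambda$ with $\sigma(q^t)=e^{2\pi it/a}q^t$. There is a Hermitian line bundle $\mathcal N$ on $\Sigma$ with a connection whose monodromy around the boundary of any polygon $u$ is $e^{2\pi i\omega(u)/a}$. Apply $\sigma$ to each local system and tensor it with $\mathcal N$. On morphisms, use parallel transport in $\mathcal N$ along chords. The term of a polygon is then replaced by its image under $\sigma$, because the monodromy of $\mathcal N$ supplies the factor $\sigma(q^{\omega(u)})/q^{\omega(u)}$. This defines a $\sigma$-linear automorphism of $\Fuk^\sharp(\Sigma)$, and hence an automorphism $\Psi$ of $K_0(\cC)$.

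Choose a pair of pants with non-separating boundary curves and area $a/(2g-2)$. Let $\Pi\in\Omega$ be the class of its boundary with trivial local systems. By (I3), $\Phi(\Pi)=(-\mathsf f,1)$. By Theorem \ref{thm:A} and the definition of $\Psi$,
\[
\Psi\Theta(\Pi)=\Theta(\Pi+\delta(\zeta)),\qquad\Psi\Theta\delta(z)=\Theta\delta(z)\quad\text{for }z\in\C^\times,
\]
where $\zeta=e^{2\pi i/(2g-2)}$.

Now let $e\in\ker\Theta$. Its Euler pairing with every brane vanishes, so its class in $H_1(\Sigma;\Z)$ is zero. Thus $e=m\Pi+\delta(z)$ for some $m\in\Z$ and $z\in\Lambda^\times$. By Proposition \ref{prop:psi}, $\Theta\delta$ is injective. Since $(2g-2)e=\delta(z^{2g-2})$, the element $z$ is a root of unity, and so lies in $\C^\times$. Therefore
\[
0=\Psi\Theta(e)-\Theta(e)=\Theta\delta(\zeta^m).
\]
So $2g-2$ divides $m$. Then $e=\delta(z)$, and hence $e=0$.
\end{proof}

\subsection{End of the proofs of the main results}

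\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\mathsf L\subset\Omega$ be generated by the $[L_i]$. By Proposition \ref{prop:K0} and Theorem \ref{thm:mirror}, we have $\ker c=\Theta(\mathsf L)$.

For $k=\C$, Lemmas \ref{lem:arcs}(d) and \ref{lem:galois} give $\sum[L_i]=0$ in $\Omega$. So $\sum[\tilde L_i]=0$ in $H_1(S\Sigma;\Z)$. The $L_i$ have weight $1$, so by Theorem \ref{thm:A} the relation $\sum[L_i]=0$ holds in $\Omega$ for every $k$. By Lemma \ref{lem:lattice}, $\mathsf L$ therefore maps isomorphically onto a subgroup of index $n$ in $H_1(\Sigma;\Z)$. It follows that $H_1(S\Sigma;\Z)/\mathsf L$ has order $n(2g-2)=n(n-3)$.

By Proposition \ref{prop:psi}, the map $c\,\Theta$ gives a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
1&\to&\Lambda^\times&\xrightarrow{\ \delta\ }&\Omega/\mathsf L&\to&H_1(S\Sigma;\Z)/\mathsf L&\to&0\\[2pt]
&&\big\downarrow{\scriptstyle\psi}&&\big\downarrow{\scriptstyle c\Theta}&&\big\downarrow{\scriptstyle\bar c}\\[2pt]
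1&\to&\Lambda^\times&\longrightarrow&\cP(\Lambda)&\to&\Gamma&\to&0
\end{array}
\]
in which $\psi$ is an isomorphism. The map $\bar c$ can be computed on curves with trivial local systems, which are defined over $\Lambda_\Z$. By the naturality of $F$ and $c$, it does not depend on $k$.

For $k=\C$, the middle map is injective by Lemma \ref{lem:galois}. So $\bar c$ is injective. Its source and target both have order $n(n-3)$, so it is bijective. Hence the middle map is an isomorphism for every $k$.

Since $\ker c=\Theta(\mathsf L)$, it follows that $\Theta$ is surjective and that $\ker\Theta\subset\mathsf L$. Finally, $\mathsf L$ embeds in $H_1(\Sigma;\Z)$, so the Euler form shows that $\Theta$ is injective on $\mathsf L$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:C} and \ref{cor:D}]
We use Thomason's theorem \cite[\S2]{Th}. It says that a strictly full triangulated subcategory which split-generates $\cC$ is determined by its Grothendieck group, and that this group injects into $K_0(\cC)$. By Theorem \ref{thm:B}, the branes generate $K_0(\cC)$. So $\DFuk^\sharp(\Sigma)=\cC$, which is Corollary \ref{cor:C}.

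The category $\DFuk(\Sigma)$ contains the $L_i$, so its split closure is $\cC$ by Theorem \ref{thm:mirror}. Its Grothendieck group is then the subgroup of $K_0(\cC)$ generated by curves with trivial monodromy. Section \ref{sec:cob} applies to these curves with $q^\R$ in place of $\Lambda^\times$. It shows that their cobordism group, embedded or unobstructed, is $H_1(S\Sigma;\Z)\oplus q^\R$. By Theorem \ref{thm:B}, this group maps isomorphically onto $K_0\DFuk(\Sigma)$, and the quotient of $K_0(\cC)$ by it is $\Lambda^\times/q^\R=U$.
\end{proof}

\end{document}
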